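\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{definition}[thrm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\In}{\mathrm{Int}}
\newcommand{\dir}{\mathrm{dir}}

\title{An axiomatics for masures without chimneys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masures play for Kac-Moody groups over valued fields the role that Bruhat-Tits buildings play for reductive groups. Their definition, due to Rousseau and simplified by H\'ebert, rests on an axiom about germs of chimneys. We show that this axiom can be replaced by two very special cases of it: two sector-germs lie in an apartment, and so do a sector-germ and a segment-germ. At the same time, intersections of apartments need only be assumed closed and convex. If they are assumed enclosed, segment-germs can be replaced by points when the valuation is discrete, and only then. We also prove that none of the remaining incidence conditions can be omitted.
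\end{abstract}

\section{Introduction}

A Kac-Moody group over a valued field acts on a space called its masure, constructed by Gaussent and Rousseau in \cite{GR08} and in greater generality in \cite{Cha10}, \cite{Rou16} and \cite{Rou17}. Like a Bruhat-Tits building, this space is covered by apartments, all isomorphic to an affine space $\A$ equipped with walls. We call any set covered in this way a \textbf{construction}. Unlike in a building, two points need not lie in a common apartment. To make up for this, the axiomatic definition of Rousseau \cite{Rou11} requires many objects at infinity, the germs of chimneys, to lie in common apartments.

H\'ebert simplified this definition in two steps. In \cite{Heb20} he proved that two apartments sharing a generic ray have an enclosed intersection, that is, one which is a finite intersection of half-apartments. He deduced a system of three axioms (Theorems 1.4 and 1.5 of \cite{Heb20}). In \cite{Heb22} he removed the hypothesis on the generic ray. Rousseau's definition is thus equivalent to the following one, which is also that of the recent account \cite{Heb26}.

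\begin{definition}\label{defMasure}
A masure is a construction satisfying the following axioms.

(MA II) If $A$ and $B$ are apartments, then $A\cap B$ is enclosed in $A$ and is fixed by some isomorphism $A\to B$.

(MA III) A germ of a splayed chimney lies in a common apartment with any face and with any germ of a chimney.
\end{definition}

These simplifications, like those of Section 4.15 of \cite{Rou17}, concern the intersections of apartments. The incidence axiom (MA III) has essentially not changed since \cite{Rou11}. By contrast, the only objects at infinity in the axioms of Tits for affine buildings \cite{Tit86}, and in their variants \cite{Par00}, \cite{BSS14}, are sector-germs. Charignon \cite{Cha10} proved that in a discrete affine building, any two chimney germs lie in an apartment as soon as any two sector-germs do (see also the comments on the definition of masures in \cite{CMR20}). There the space is already known to be a building.

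In this paper we remove the chimneys from the definition of masures, for every type $\A$, and we weaken (MA II) as well. A segment-germ is called regular if its direction belongs to a vectorial chamber. Consider the following axioms.

\medskip

(T0) If the intersection of two apartments is a half-space, it is a half-apartment.

(T1) If $A$ and $B$ are apartments, then $A\cap B$ is closed and convex in $A$ and is fixed by some isomorphism $A\to B$.

(T2) Any two sector-germs lie in a common apartment.

(T3) Any sector-germ and any regular segment-germ lie in a common apartment.

\medskip

Our main result is the following.

\begin{thrm}\label{thmMain}
A construction of type $\A$ is a masure if and only if it satisfies (T0), (T1), (T2) and (T3). The axiom (T0) can be omitted if every reflection of the Weyl group of $\A$ fixes a wall, in particular if $\A$ is the apartment of a split Kac-Moody group over a valued field.
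\end{thrm}

So in the split case a masure is defined by three axioms which mention no chimney, no face, no wall and no enclosure. For a group, (T2) expresses the Bruhat decomposition (germs of the same sign) and the Birkhoff decomposition (germs of opposite signs), and (T3) is a weak form of the Iwasawa decomposition.

One may ask whether (T3) can be reduced to what is needed to define the retractions centered at sector-germs, namely:

\medskip

(P) Any sector-germ and any point lie in a common apartment.

\medskip

Say that $\A$ is \textbf{discrete} if each family of parallel walls is locally finite. When the root system is infinite, the union of all the walls may still be dense, so that a point does not determine an alcove.

\begin{thrm}\label{thmPoints}
\begin{enumerate}
\item If $\A$ is discrete, a construction of type $\A$ is a masure if and only if it satisfies (MA II), (T2) and (P).
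\item If some family of parallel real walls is dense, there is a construction of type $\A$ which satisfies (MA II), (T2) and (P) and is not a masure.
\item For every $\A$, there is a construction of type $\A$ which satisfies (T0), (T1), (T2) and (P) and is not a masure.
\end{enumerate}
\end{thrm}

When all the walls are real, $\A$ satisfies the hypothesis of (1) or that of (2). For the apartment of a split group, the criterion (1) is therefore valid exactly when the valuation is discrete. Finally, we determine the role of the two halves of (T2).

\begin{thrm}\label{thmSigns}
Theorem~\ref{thmMain} becomes false if (T2) is required only for germs of the same sign, or only for germs of opposite signs. In the second case, however, the construction is still a masure for a suitable subset of its set of apartments.
\end{thrm}

The proof of Theorem~\ref{thmMain} reverses the usual order of the theory. In a masure, one deduces from (MA III) that an apartment splits into two halves, each lying in an apartment with a given adjacent sector-germ (see Proposition 2.9 of \cite{Rou11} and Section 3 of \cite{Heb21}). For buildings this is the sundial configuration of \cite{BSS14}. We prove this splitting directly from (T1), (T2) and (T3), and then recover (MA II) and (MA III) from it. We work in the framework of \cite{Heb20}, and no group is assumed to act.

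\medskip

Section~\ref{secFramework} contains the definitions. In Section~\ref{secSplitting} we prove the splitting property, and in Section~\ref{secAxiomatics} we deduce Theorem~\ref{thmMain}. Section~\ref{secDiscrete} is devoted to Theorem~\ref{thmPoints}~(1). The rest of Theorem~\ref{thmPoints} and Theorem~\ref{thmSigns} are proved in Section~\ref{secIndependence}.

\tableofcontents

\section{General framework}\label{secFramework}

We recall what we need from Section 2 of \cite{Heb20}, and then draw some immediate consequences of (T1).

\subsection{Standard apartment}

\subsubsection{Vectorial faces}

Fix a root generating system, with free families of simple roots $(\alpha_i)_{i\in I}$ and simple coroots $(\alpha_i^\vee)_{i\in I}$, where $I\neq\emptyset$. Let $\A$ be the associated real vector space, $W^v$ the vectorial Weyl group and $\Phi$ the set of real roots, which we simply call roots. The reflection associated to $\alpha\in\Phi$ is $r_\alpha:v\mapsto v-\alpha(v)\alpha^\vee$.

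For $J\subset I$, let $F^v(J)$ be the cone defined by $\alpha_i=0$ for $i\in J$ and $\alpha_i>0$ for $i\notin J$. The \textbf{vectorial faces} of sign $\epsilon=\pm$ are the cones $\epsilon w.F^v(J)$, $w\in W^v$. Such a face is a \textbf{chamber} if $J=\emptyset$ and a \textbf{panel} if $|J|=1$. It is \textbf{spherical} if $W_J=\langle r_{\alpha_j}\mid j\in J\rangle$ is finite. We set $C^v_f=F^v(\emptyset)$. The roots $\epsilon w.\alpha_i$ are said to be \textbf{simple} for the chamber $\epsilon w.C^v_f$. If $W^v$ is finite, every vectorial face has both signs. We use the following standard facts (see Chapter 3 of \cite{Kac90}).

\medskip

(V1) On a vectorial face, a root is everywhere positive, everywhere zero or everywhere negative.

(V2) Let $\alpha$ be simple for a chamber $C$ and let $F$ be the panel of $C$ spanning $\ker\alpha$. The fixer of $F$ in $W^v$ is $\{1,r_\alpha\}$, and $C$ and $r_\alpha C$ are the only chambers of the sign of $C$ whose closure contains $F$. If $\nu\in F$ and $\alpha(v)\geq0$ (resp. $\alpha(v)\leq 0$), then $v+t\nu$ belongs to $\overline C$ (resp. $r_\alpha\overline C$) for $t\gg0$.

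(V3) If $F^v=\epsilon w.F^v(J)$ is spherical, the union of the closures of the finitely many chambers $\epsilon ww'.C^v_f$, $w'\in W_J$, is a neighborhood of $F^v$. We call them the chambers \textbf{around} $F^v$.

(V4) Two chambers $C,C'$ of the same sign are separated by a finite number $d(C,C')$ of hyperplanes $\ker\beta$, $\beta\in\Phi$. This is their gallery distance, and its balls are finite. If $\ker\alpha$ does not separate $C$ from $C'$, then $d(C,r_\alpha C')>d(C,C')$.

\subsubsection{Walls and Weyl group}\label{subsubWalls}

The \textbf{real walls} are the hyperplanes $\{\alpha=k\}$, where $\alpha\in\Phi$ and $k$ belongs to an infinite set $\Lambda_\alpha\subset\R$ containing $0$. The reflections in these hyperplanes, with linear part $r_\alpha$, generate the \textbf{Weyl group} $W$, which permutes the real walls. Each $\Lambda_\alpha$ is symmetric, and is either an infinite cyclic group or dense in $\R$. The \textbf{walls} form a $W$-stable family of hyperplanes $\{\alpha=k\}$, $\alpha\in\Phi$, containing the real walls. A \textbf{half-apartment} is a closed half-space bounded by a wall. A subset of $\A$ is \textbf{enclosed} if it is a finite intersection of half-apartments.

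For a split Kac-Moody group over a field with value group $\Lambda$, all the walls are real, $\Lambda_\alpha=\Lambda$ and $W=W^v\ltimes\bigoplus_i\Lambda\alpha_i^\vee$. A reflection of $W$ is then conjugate to some $v\mapsto r_{\alpha_i}(v)+\lambda\alpha_i^\vee$ with $\lambda\in\Lambda$, so it fixes a wall.

\subsubsection{Germs}

Let $x\in\A$, let $C$ be a chamber and let $F_0^v,F^v$ be vectorial faces. Below, $\Omega$ runs through the neighborhoods of $x$.
\begin{itemize}
\item The \textbf{sector-germ} of direction $C$ is the filter generated by the translates of $C$. Its sign is that of $C$. The sector-germs of directions $\pm C^v_f$ are denoted by $\pm\infty$.
\item A \textbf{regular segment-germ} of origin $x$ is the filter generated by the segments $[x,x+\eta v]$, $\eta>0$, for some $v$ belonging to a chamber of either sign.
\item The \textbf{local face} $germ_x(x+F_0^v)$ is generated by the sets $\Omega\cap(x+F^v_0)$.
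\item The \textbf{chimney germ} with basis $germ_x(x+F_0^v)$ and direction $F^v$ is generated by the sets $(\Omega\cap(x+F_0^v))+\xi+F^v$, $\xi\in\overline{F^v}$. It is \textbf{splayed} if $F^v$ is spherical.
\end{itemize}
A set \textbf{contains} a filter if it belongs to it. Sector-germs are particular splayed chimney germs.

\begin{lem}\label{lemSide}
Let $\F$ be a local face or a chimney germ. If $\A$ is a finite union of enclosed sets, one of them contains $\F$.
\end{lem}

\begin{proof}
Let $\beta\in\Phi$ and $k\in\R$. By (V1), $\beta-k$ has a constant sign on some element of $\F$. This is the first nonzero sign among those of $\beta(F^v)$ (for a chimney germ), $\beta(x)-k$ and $\beta(F_0^v)$, or zero if they all vanish. Choose $E\in\F$ on which all the affine functions defining the given enclosed sets have constant sign. One of these sets meets $E$, and then it contains $E$.
\end{proof}

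\subsection{Constructions and masures}

An \textbf{apartment of type} $\A$ is a set $A$ with a bijection $\A\to A$ given up to composition with elements of $W$. An \textbf{isomorphism} of apartments is a bijection respecting these data. All the notions above make sense in $A$, and after choosing one of the bijections we regard roots as functions on $A$. A \textbf{construction} of type $\A$ is a set $\I$ with a covering $\AC$ by subsets, each equipped with a structure of apartment of type $\A$. To fix a set always means to fix it pointwise.

Our chimneys are the extended chimneys of \cite{Heb20}; those of Rousseau are their enclosures. By Theorem 5.2 of \cite{Heb20}, one obtains the same masures if (MA III) is stated with local faces and extended chimneys, and we understand it in this way. That theorem and Theorem 3.6 of \cite{Heb22} give the equivalence between Definition~\ref{defMasure} and the definition of \cite{Rou11}.

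\subsection{Notation}

Let $\I$ be a construction satisfying (T1). We often use that a closed convex set containing a translate of a convex cone $K$ is stable under translation by $\overline K$.

Suppose that an apartment $B$ contains a point $x$ and a sector-germ $\q$. By (T1), $\q$ is a sector-germ of $B$, and its sign does not depend on $B$. If $C$ is its direction in $B$, we set
\[S(x,\q)=x+\overline C\subset B.\]
By (T1) again, \emph{every apartment containing $x$ and $\q$ contains $S(x,\q)$}, and $S(x,\q)$ does not depend on $B$.

Two apartments $A$ and $B$ \textbf{overlap} if $A\cap B$ has nonempty interior. The isomorphism $A\to B$ fixing $A\cap B$ is then unique, and we denote it by $\phi_{A,B}$. If moreover $B$ contains $\q$, let $\dir_A(B,\q)$ be the chamber of $A$ that $\phi_{A,B}$ sends to the direction of $\q$. For $y,y'\in A\cap B$, we have
\begin{equation}\label{eqSector}
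y'\in S(y,\q)\iff y'-y\in\overline{\dir_A(B,\q)}.
\end{equation}
If $A\cap B\cap B'$ has nonempty interior in $A$, then $\phi_{A,B'}=\phi_{B,B'}\circ\phi_{A,B}$. If in addition $B$ and $B'$ contain $\q$, it follows that
\begin{equation}\label{eqDir}
\dir_A(B,\q)=\dir_A(B',\q).
\end{equation}

Two sector-germs are \textbf{adjacent} if some apartment contains them with directions $C$ and $r_\alpha C$, where $\alpha$ is simple for $C$. A \textbf{gallery} is a finite sequence of sector-germs in which consecutive terms are adjacent. Under (T2), two sector-germs of the same sign are joined by a gallery.

\section{Splitting of apartments}\label{secSplitting}

In this section we cut an apartment into finitely many pieces, each lying in an apartment with a given sector-germ. In view of Section~\ref{secDiscrete}, we use a slightly weaker form of (T3).

\medskip

(T3') For every apartment $A$ and every sector-germ $\q$, there is a countable union $N$ of affine subspaces of $A$ of codimension at least $2$ such that every regular segment-germ of $A$ with origin outside $N$ lies in an apartment with $\q$.

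\medskip

Throughout the section, $\I$ satisfies (T1), (T3'), and (T2) for germs of opposite signs.

\subsection{Segments pointing towards a sector-germ}

We first show that a segment which ends by pointing towards $\q$ has pointed towards $\q$ from the start.

\begin{lem}\label{lemPropagation}
Let $x,y$ be points of an apartment $A$, let $z\in[x,y]$ with $z\neq y$, and let $\q$ be a sector-germ. Suppose that $[x,z]$ is covered by finitely many apartments containing $\q$, and that $y\in S(z,\q)$. Then $y\in S(x,\q)$.
\end{lem}

\begin{proof}
By (T1), there is a subdivision $x=z_0,\dots,z_n=z$ of $[x,z]$ such that each $[z_{j-1},z_j]$ lies in an apartment $B_j$ containing $\q$. Suppose that $y\in S(z_j,\q)$, with $j\geq1$. Then $y\in B_j$. Since an isomorphism $A\to B_j$ fixes $z_{j-1}$, $z_j$ and $y$, the vector $y-z_{j-1}$ of $B_j$ is a positive multiple of $y-z_j$. Hence $y\in S(z_{j-1},\q)$, and we conclude by descending induction.
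\end{proof}

\begin{lem}\label{lemOpposite}
Let $B$ be an apartment which contains $\q$ and overlaps $A$, and let $C=\dir_A(B,\q)$. If an apartment $B'$ contains $\q$ and the sector-germ of $A$ of direction $-C$, then $B'\supset A\cap B$.
\end{lem}

\begin{proof}
Let $N$ be given by (T3') and let $y\in\In(A\cap B)$. The set $(y-C)\cap B'$ contains a sector of $A$, so it contains a point $x\notin N$. The points $y'$ such that $[x,y']$ meets $N$ lie in a countable union of hyperplanes. Thus there are points $y'\in\In(A\cap B)$ arbitrarily close to $y$ with $y'-x\in C$ and $[x,y']\cap N=\emptyset$.

For such a point, $[x,y']$ is covered by finitely many apartments containing $\q$, by (T3') and compactness. If $z\in[x,y'[$ is close to $y'$, then $y'\in S(z,\q)$ by \eqref{eqSector}. Lemma~\ref{lemPropagation} gives $y'\in S(x,\q)\subset B'$. As $A\cap B'$ is closed, it contains $y$. It therefore contains the closure of $\In(A\cap B)$, which is $A\cap B$.
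\end{proof}

\subsection{Splitting into two half-spaces}

\begin{prop}\label{propSundial}
Let $\q'$ and $\q$ be sector-germs which are adjacent in an apartment $B$, and let $A$ be an apartment containing $\q'$ but not $\q$. Let $C$ be the direction of $\q'$ in $A$, and write $\dir_A(B,\q)=r_\alpha C$ with $\alpha$ simple for $C$. Then there exist $k\in\R$ and apartments $A_1,A_2$ containing $\q$ such that, in $A$,
\[A\cap A_1=\{\alpha\geq k\}\qquad\text{and}\qquad A\cap A_2\supset\{\alpha\leq k\}.\]
Moreover, $M=\{\alpha=k\}$ is the fixed hyperplane of a reflection of $W$.
\end{prop}

\begin{proof}
Write $r=r_\alpha$, let $F$ be the panel of $C$ spanning $\ker\alpha$, and let $\nu\in F$. The sector-germs of $A$ of directions $-rC$ and $-C$ have the sign opposite to that of $\q$. Let $A_1$ be an apartment containing $\q$ and the first, and let $A_2$ be an apartment containing $\q$ and the second.

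By Lemma~\ref{lemOpposite}, $A_1\supset A\cap B$. Thus $A\cap A_1$ is stable under translation by $\overline C$ and by $-r\overline C\supset-\R_+\nu$. By (V2), it is stable under translation by every $v$ with $\alpha(v)\geq0$. It is not all of $A$, since otherwise (T1) would give $A=A_1\supset\q$. Hence $A\cap A_1=\{\alpha\geq k\}$ for some $k$. By \eqref{eqDir}, $\dir_A(A_1,\q)=rC$.

We turn to $A_2$. By (T3'), there exist $z\in M$, $x\in z-C$ and an apartment $B'$ containing $[x,z]$ and $\q$. Note that $\alpha(x)<k$. By \eqref{eqSector} applied to $A_1$, we have $z+F\subset S(z,\q)\subset B'$. So the convex set $A\cap B'$ contains $x$ and $z+F$. Consequently $B'$ overlaps $A$ and contains $x+\R_+\nu$.

By \eqref{eqSector} applied to $B'$, the closure of $\dir_A(B',\q)$ contains $F$, so this chamber is $C$ or $rC$. Suppose that it is $rC$. For $t\gg0$ we have $x+t\nu-z\in r\overline C$, hence $x+t\nu\in S(z,\q)\subset A_1$. This contradicts $\alpha(x+t\nu)<k$. Therefore $\dir_A(B',\q)=C$.

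Lemma~\ref{lemOpposite} now gives $A_2\supset A\cap B'$. Thus $A\cap A_2$ contains $z$ and is stable under translation by $\R_+\nu$ and by $-\overline C$. By (V2), it contains $\{\alpha\leq k\}$. Moreover $\dir_A(A_2,\q)=C$ by \eqref{eqDir}.

Finally, the automorphism $\phi_{A_2,A}\circ\phi_{A_1,A_2}\circ\phi_{A,A_1}$ of $A$ fixes $M$ and sends the direction $rC$ to $C$. It is therefore a reflection with linear part $r$.
\end{proof}

If every reflection of $W$ fixes a wall, then $M$ is a wall. The same is true if $\I$ satisfies (T0), because $M$ bounds $A\cap A_1$. \emph{We assume one of these two conditions until the end of Section~\ref{secAxiomatics}.} This is the only use of (T0).

\subsection{Splitting into enclosed subsets}

The next statement follows by the induction used for masures in \cite{Heb21}.

\begin{prop}\label{propCover}
Let $A$ be an apartment and let $\q$ be a sector-germ joined by a gallery to a sector-germ of $A$. Then $A$ is a finite union of enclosed sets, each lying in an apartment with $\q$. In particular, every local face and every chimney germ of $A$ lies in an apartment with $\q$.
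\end{prop}

\begin{proof}
We use induction on the least length $n$ of a gallery $\q_0,\dots,\q_n=\q$ with $\q_0\subset A$. The case $n=0$ is trivial. If $n\geq1$, then $A$ does not contain $\q_1$. By Proposition~\ref{propSundial}, $A$ is the union of two half-apartments $D_1,D_2$, contained in apartments $A_1,A_2$ which contain $\q_1$. Apply the induction hypothesis to $A_i$ and intersect the pieces with $D_i$. By (T1), the resulting sets are enclosed in $A$. The last assertion follows from Lemma~\ref{lemSide}.
\end{proof}

\section{Axiomatics of masures in the general case}\label{secAxiomatics}

We keep the hypotheses of Section~\ref{secSplitting} and now assume all of (T2), so that Proposition~\ref{propCover} applies to every pair $(A,\q)$. We prove (MA II) in Subsection~\ref{subEnclosed} and (MA III) in Subsection~\ref{subChimneys}.

\subsection{Intersections of apartments are enclosed}\label{subEnclosed}

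As in Section 3 of \cite{Heb20}, we first write an intersection as a finite union of enclosed sets. The following lemma is the convex geometry underlying Proposition 3.22 of that paper.

\begin{lem}\label{lemUnion}
A convex subset $X$ of $\A$ which is a finite union of enclosed sets is enclosed.
\end{lem}

\begin{proof}
We may assume $X\neq\emptyset$. Let $L$ be its affine span. As $X$ is the closure of its relative interior, we may discard the pieces which do not span $L$. The span of a nonempty polyhedron is the intersection of those of its defining hyperplanes which contain it, so $L$ is enclosed. The boundary of $X$ in $L$ lies in finitely many hyperplanes $H_1,\dots,H_m$ of $L$ which are traces of walls.

Let $y\in L\setminus X$. Choose $x$ in the relative interior of $X$ such that no point of $[x,y[$ lies on two distinct $H_j$. Let $p$ be the boundary point of $X$ on this segment. Near $p$, the set $X$ coincides with a closed half-space of $L$ bounded by some $H_j$. By convexity this half-space contains $X$, and it does not contain $y$. Hence $X$ is the intersection of $L$ and of finitely many half-apartments.
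\end{proof}

\begin{prop}\label{propEnclosed}
The intersection of two apartments $A$ and $B$ is enclosed.
\end{prop}

\begin{proof}
Suppose first that $A$ and $B$ share a sector-germ $\q$, of direction $C$ in $A$. Let $\s$ be the sector-germ of $B$ opposite to $\q$, so that $\dir_A(B,\s)=-C$. By Proposition~\ref{propCover}, $A$ is a finite union of enclosed sets $P_j$, with $P_j$ in an apartment $A_j$ containing $\s$. The closed convex set $A\cap B$ has nonempty interior, so it is covered by the $P_j$ such that $P_j\cap B$ has nonempty interior. For such a $j$, we have $\dir_A(A_j,\s)=-C$ by \eqref{eqDir}. Since $B$ contains $\s$ and $\q$, Lemma~\ref{lemOpposite} gives $B\supset A\cap A_j\supset P_j$. So $A\cap B$ is the union of these $P_j$, and Lemma~\ref{lemUnion} applies.

In general, choose a sector-germ $\q$ of $B$, and write $A$ as a finite union of enclosed sets $P_j$, with $P_j$ in an apartment $A_j$ containing $\q$. By the first case, $P_j\cap B=P_j\cap(A_j\cap B)$ is enclosed in $A_j$, hence in $A$ by (T1). We conclude by Lemma~\ref{lemUnion} again.
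\end{proof}

\subsection{Recovering the chimneys}\label{subChimneys}

We need a form of Proposition 2.9 1) of \cite{Rou11}, which has to be proved from our axioms.

\begin{lem}\label{lemCrossing}
Let $A,B$ be apartments and let $z$ be a point of a wall $H=\{\beta=l\}$ of $B$. Suppose that $A\cap B$ coincides with $\{\beta\geq l\}$ in a neighborhood of $z$ in $B$. Then every $x\in A$ lies in an apartment $A'$ which contains $A\cap H$, as well as nonempty open subsets of $\{\beta<l\}\subset B$ arbitrarily close to $z$.
\end{lem}

\begin{proof}
Let $C$ be a chamber of $B$ for which $\beta$ is simple, and let $\q'$ be the sector-germ of $A$ with $\dir_B(A,\q')=C$. By Proposition~\ref{propCover}, some apartment $B'$ contains $\q'$ and the local face $germ_z(z+r_\beta C)$ of $B$. It contains $z$, hence $S(z,\q')$, hence the points of $z+C$ close to $z$. Thus $A\cap B\cap B'$ has nonempty interior and $\dir_B(B',\q')=C$.

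Let $\q$ be the sector-germ of $B'$ with $\dir_B(B',\q)=r_\beta C$. It is adjacent to $\q'$. The sector $S(z,\q)$ contains the points of $z+r_\beta C$ close to $z$, and these are not in $A$. Hence $A$ does not contain $\q$. Let $M,A_1,A_2$ be given by Proposition~\ref{propSundial}. The wall $M$ is parallel to $\phi_{B,A}(H)$.

If $z\notin M$, then for some $i$ the set $A\cap A_i$ is a neighborhood of $z$ in $A_i$. It then contains a neighborhood of $z$ in $S(z,\q)$, which is false. So $M=\phi_{B,A}(H)\supset A\cap H$. Both $A_1$ and $A_2$ contain $M$ and $S(z,\q)$, and one of them contains $x$.
\end{proof}

The next proposition says more than (MA III): the required apartment can be found among finitely many apartments provided by Proposition~\ref{propCover}.

\begin{prop}\label{propChimney}
Let $F^v$ be a spherical vectorial face of an apartment $B$. Let $C_1,\dots,C_m$ be the chambers around $F^v$, and $\q_1,\dots,\q_m$ the corresponding sector-germs of $B$. Let $B_1,\dots,B_m$ be apartments having a common point, with $\q_j\subset B_j$. Then every chimney germ of $B$ of direction $F^v$ is contained in some $B_j$.
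\end{prop}

\begin{proof}
Let $x\in\bigcap_jB_j$ and $\nu\in F^v$. By Proposition~\ref{propEnclosed}, $P_j=B\cap B_j$ is defined in $B$ by finitely many inequalities $\beta\geq l$. Each of these roots $\beta$ is positive on $C_j$, hence positive or zero on $F^v$. Let $P_j'\supset P_j$ be defined by those inequalities for which $\beta$ vanishes on $F^v$, and set $X=\bigcup_jP'_j$. This set is stable under translation by $\R\nu$.

It suffices to prove that $X=B$. Indeed, by Lemma~\ref{lemSide}, a chimney germ of direction $F^v$ is then contained in some $P'_j$. It is also contained in every half-space $\{\beta\geq l\}$ with $\beta>0$ on $F^v$, hence in $P_j$.

Suppose that $X\neq B$. Join $\In(X)$ to $B\setminus X$ by a segment, no point of which lies on two distinct walls defining the $P'_j$. This segment contains a boundary point $z$ of $X$. Near $z$, the set $X$ and one of the $P'_j$ coincide with the same half-space $\{\beta\geq l\}$, where $\beta(z)=l$ and $\beta(\nu)=0$. Replacing $z$ by $z+t\nu$ with $t\gg0$, we may assume that $P_j$ also coincides with this half-space near $z$. Then $z+\R_+\nu\subset B_j\cap\{\beta=l\}$.

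Apply Lemma~\ref{lemCrossing} to $B_j$ and $B$. We get an apartment $A'$ containing $x$, the set $z+\R_+\nu$, and a nonempty open subset $O$ of $B\setminus X$. By (T1), $A'$ contains $O+\R_+\nu$, which is open in $B$ and disjoint from $X$.

Let $x'=\phi_{A',B}(x)$ and $y_0\in O$. By (V3), for $t\gg0$ the vector $y_0+t\nu-x'$ is interior to $\bigcup_i\overline{C_i}$. Moving $y_0$ slightly, we find $y\in O+\R_+\nu$ and $i$ such that $y-x'\in C_i$. If $z'$ is a point of $[x,y[\ \subset A'$ close to $y$, then $z'\in B$ and $y-z'\in C_i$, so $y\in S(z',\q_i)$. By Proposition~\ref{propCover}, $A'$ is covered by finitely many apartments containing $\q_i$. Lemma~\ref{lemPropagation} gives $y\in S(x,\q_i)\subset B_i$. Thus $y\in P_i\subset X$, a contradiction.
\end{proof}

\subsection{Equivalence of the axiomatics}

\begin{thrm}\label{thmStrong}
Let $\I$ be a construction satisfying (T1), (T2) and (T3'). Suppose that $\I$ satisfies (T0), or that every reflection of $W$ fixes a wall. Then $\I$ is a masure.
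\end{thrm}

\begin{proof}
The axiom (MA II) follows from (T1) and Proposition~\ref{propEnclosed}. Let $\RR$ be a splayed chimney germ of an apartment $B$, of direction $F^v$, and let $\F$ be a local face or a chimney germ of $\I$. Define $\q_1,\dots,\q_m$ as in Proposition~\ref{propChimney}. By Proposition~\ref{propCover}, there are apartments $B_j$ containing $\F$ and $\q_j$. Their intersection contains an element of $\F$, so it is nonempty. By Proposition~\ref{propChimney}, one of them contains $\RR$. This proves (MA III).
\end{proof}

Conversely, a masure satisfies (T0) and (T1) by (MA II), and (T2) by (MA III). It satisfies (T3) because a regular segment-germ is contained in the closure of a local face, and intersections of apartments are closed. Together with~\ref{subsubWalls}, this proves Theorem~\ref{thmMain}.

\section{Axiomatics of masures in the discrete case}\label{secDiscrete}

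We now prove Theorem~\ref{thmPoints}~(1). Suppose that $\A$ is discrete and that $\I$ satisfies (MA II) and (P). We fix an apartment $A$ and a sector-germ $\q$, and we check (T3') with $N$ the set of points of $A$ lying on at least two walls. This is a countable union of subspaces of codimension $2$, as there are countably many walls. All the chambers in this section have the sign of $\q$.

Let $U$ be the open set of points of $A$ having a neighborhood which lies in an apartment $B$ containing $\q$. For $y\in U$, the chamber $C_y=\dir_A(B,\q)$ does not depend on $B$, by \eqref{eqDir}. By (P) and (MA II), $U$ contains every point which lies on no wall. In particular $U$ is dense.

We say that an open convex subset $O$ of $A$ is \textbf{tame} if, whenever $y,y'\in O\cap U$ and $y'-y$ belongs to a chamber $C$, the following conditions hold:

\medskip

(a) $d(C,C_y)\leq d(C,C_{y'})$;

(b) if $C_{y'}=C$, every apartment containing $y$ and $\q$ contains $y'$.

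\medskip

Condition (a) imitates the monotonicity of the Hecke paths of \cite{GR08}. By \eqref{eqSector}, every point of $U$ has a tame neighborhood. We shall prove that $A$ is tame by a Baire argument.

\begin{lem}\label{lemLocalGlobal}
Let $O\subset A$ be open and convex. If every point of $O\setminus N$ has a tame neighborhood, then $O$ is tame.
\end{lem}

\begin{proof}
Let $y,y'\in O\cap U$ with $y'-y\in C$. Choose $y_1\in y+C$ close to $y$ and $y_2\in y'-C$ close to $y'$, such that $y_2-y_1\in C$ and $[y_1,y_2]\subset O\setminus N$. Subdivide $[y_1,y_2]$ finely and move the subdivision points slightly into $U$. We obtain points $y=p_0,\dots,p_n=y'$ of $U$ such that, for each $j$, $p_j-p_{j-1}\in C$ and $p_{j-1},p_j$ lie in a common tame set. This gives (a). If $C_{y'}=C$, it also gives $C_{p_j}=C$ for all $j$, and (b) follows step by step.
\end{proof}

\begin{lem}\label{lemHalf}
Let $O\subset A$ be open and convex, and let $M=\{\alpha=k\}$ be a wall such that $O\cap\{\alpha>k\}$ and $O\cap\{\alpha<k\}$ are tame. Let $z\in(O\cap M)\setminus N$. Then there exist an open convex neighborhood $V$ of $z$ and apartments $B^+,B^-$ containing $\q$ such that
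\[V\cap\{\alpha\geq k\}\subset B^+\qquad\text{and}\qquad V\cap\{\alpha\leq k\}\subset B^-.\]
Moreover, $z$ has a tame neighborhood.
\end{lem}

\begin{proof}
For $V\subset A$, write $V^+=V\cap\{\alpha>k\}$. Choose chambers $C'$ and $C''$ with $\alpha>0$ on $C'$ and $\alpha<0$ on $C''$. Choose $y_0\in U\cap O\cap(z+C')$, and an open convex neighborhood $V\subset O\cap(y_0-C')$ of $z$. By (a), $d(C',C_y)\leq d(C',C_{y_0})$ for all $y\in U\cap V^+$. So these chambers $C_y$ form a finite set $\mathcal C$.

By (V4), only finitely many hyperplanes $\ker\beta$ separate $C''$ from an element of $\mathcal C$. Since $\A$ is discrete and $z\notin N$, we can shrink $V$ so that it meets no wall parallel to one of them, except possibly $M$.

Choose $y\in U\cap V\cap(z-C'')$. Then $y\in V^+$. Let $B^+$ be an apartment containing $\q$ and a neighborhood of $y$, and set $P=A\cap B^+$. We claim that $P$ contains the open convex set $K=(y+C'')\cap V^+$.

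Suppose not. Then $K$ meets both $\In(P)$ and $A\setminus P$. As $P$ is enclosed, there is a point $p\in K$ near which $P$ coincides with one of its defining half-apartments $\{\beta\geq l\}$, with $\beta(p)=l$. Since $\beta(y)>l$ and $p-y\in C''$, the root $\beta$ is negative on $C''$. The wall $\{\beta=l\}$ meets $V^+$, so by the choice of $V$, $\beta$ is negative on every $C\in\mathcal C$. For each $C\in\mathcal C$, we can thus choose a small $u_C\in C$ with $p-u_C\in\In(P)\cap V^+$. Take $y'\in U\cap V^+$ with $\beta(y')<l$, so close to $p$ that $y'-u_C\in\In(P)\cap V^+$ for all $C\in\mathcal C$. For $C=C_{y'}$, condition (b) applied to $y'-u_C$ and $y'$ gives $y'\in B^+$. This contradicts $\beta(y')<l$ and proves the claim.

Since $y+C''$ is a neighborhood of $z$ and $P$ is closed, $B^+$ has the required property after shrinking $V$. We obtain $B^-$ in the same way.

It remains to find a tame neighborhood of $z$, and we may assume $z\notin U$. Let $C_\pm=\dir_A(B^\pm,\q)$. If $\alpha$ were positive on $C_+$, then $B^-\supset S(z,\q)$ would contain a point of $V^+$. By convexity it would contain a neighborhood of $z$, which is excluded. So $\alpha<0$ on $C_+$, and likewise $\alpha>0$ on $C_-$. In particular $U\cap V\cap M=\emptyset$. The automorphism $\phi_{B^-,A}\circ\phi_{B^+,B^-}\circ\phi_{A,B^+}$ of $A$ fixes $V\cap M$ and sends $C_+$ to $C_-$. Hence $C_-=r_\alpha C_+$ by (V2).

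Now let $y,y'\in U\cap V$ with $y'-y$ in a chamber $C$. If they are on the same side of $M$, then $C_y=C_{y'}$ and (b) follows from \eqref{eqSector}. Otherwise $\alpha$ has the same sign on $C$ and on $C_y$, and $C_{y'}=r_\alpha C_y$. By (V4), $d(C,C_{y'})>d(C,C_y)$, so (a) holds and (b) is void. Therefore $V$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoints}~(1)]
A masure satisfies the three axioms, since (T3) implies (P). Conversely, assume (MA II), (T2) and (P). Let $Y$ be the closed set of points of $A$ having no tame neighborhood. It is disjoint from $U$, so it is covered by countably many walls.

Suppose that $Y\neq\emptyset$. By Baire's theorem, there exist an open convex set $O$ and a wall $M$ such that $\emptyset\neq Y\cap O\subset M$. By Lemma~\ref{lemLocalGlobal}, both components of $O\setminus M$ are tame. By Lemma~\ref{lemHalf}, every point of $O\setminus N$ has a tame neighborhood. By Lemma~\ref{lemLocalGlobal} again, $O$ is tame, which contradicts $Y\cap O\neq\emptyset$.

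Thus $Y=\emptyset$ and $A$ is tame. Lemma~\ref{lemHalf} now applies at every point lying on exactly one wall, and the points lying on no wall are in $U$. This proves (T3'). As (MA II) implies (T0) and (T1), Theorem~\ref{thmStrong} shows that $\I$ is a masure.
\end{proof}

\section{Sharpness of the axioms}\label{secIndependence}

\subsection{Points instead of segment-germs}

We prove parts (2) and (3) of Theorem~\ref{thmPoints} by a free construction. The idea of testing axioms by freely adding apartments is used for affine buildings in Struyve's appendix to \cite{BSS14}.

Fix a root $\alpha$, with $\Lambda_\alpha$ dense in case (2). Using $\alpha$ as first coordinate, identify $\A=\R\alpha^\vee\oplus\ker\alpha$ with $\R\times\ker\alpha$. The reflections in the real walls parallel to $\ker\alpha$ generate a subgroup $W_\alpha$ of $W$, which acts only on the first factor. A \textbf{line} is a set with a bijection onto $\R$ given up to $W_\alpha$. A point of a line is \textbf{marked} if its coordinate is in $\Lambda_\alpha$. An \textbf{end} is a germ of rays.

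\begin{lem}\label{lemFree}
There is a set $X$ covered by lines with the following properties.
\begin{enumerate}
\item[(i)] Two distinct lines meet in the empty set, a compact interval or a closed ray, which is fixed by an isomorphism between them. The origins of these rays are marked. In case (2), so are the endpoints of these intervals.
\item[(ii)] Any two ends lie on a common line, and so do any end and any point.
\item[(iii)] There exist a line $L$ and an end $q$ such that $L$ is not covered by finitely many lines with end $q$.
\end{enumerate}
\end{lem}

\begin{proof}
We build an increasing sequence of spaces $X_n$ satisfying (i), with two additional data.

The first is a partition of $X_n$ into \textbf{cells}, such that each line is a union of cells. In case (3), the cells are the points. In case (2), each cell is a marked point or a bounded open interval with marked endpoints.

The second is a closed ray $S_n(q)$ with marked origin representing each end $q$. These rays are pairwise disjoint unions of cells. A line contains $S_n(q)$ if it has the end $q$, and is disjoint from it otherwise.

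Let $X_0$ be the disjoint union of two lines, with any such data. We obtain $X_{n+1}$ by adding the following lines simultaneously.
\begin{itemize}
\item For each pair $\{q,q'\}$ of ends on no common line, add a line consisting of $S_n(q')$, a new open interval, and $S_n(q)$.
\item Let $q$ be an end, and let $e$ be a cell which is disjoint from all the rays $S_n(q')$ and lies on no line with end $q$. Take a new open interval $\sigma=\sigma(e,q)$. If $e$ is a point, add a line consisting, in this order, of a new open ray, $e$, $\sigma$ and $S_n(q)$. If $e$ is an interval, choose a strictly monotonic sequence $(c_j)_{j\in\Z}$ of marked points of $e$, independent of $q$ and tending to the two endpoints of $e$. For each $j\neq0$, add a line consisting of a new open ray, the segment from $c_j$ to $c_0$, $\sigma$ and $S_n(q)$.
\end{itemize}
The group $W_\alpha$ contains reflections and arbitrarily long translations. So each new line can be given a coordinate which agrees, up to $W_\alpha$, with the old one on each of its two old pieces. In the last case the same coordinate on $\sigma\cup S_n(q)$ serves for all $j$, because the reflection at $c_0$ belongs to $W_\alpha$.

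Let us check (i). An old line meets at most one of the two old pieces of a new line, and then contains it. Two new lines coming from different pairs $\{q,q'\}$ or $(e,q)$ have no new point in common. They meet in the empty set, in one ray $S_n(q)$, in a cell which is a point, or in a segment $[c_j,c_0]$, possibly with $j=0$. Two lines coming from the same pair $(e,q)$ meet in a ray with origin some $c_j$. Thus (i) holds in $X_{n+1}$.

Subdivide the old cells at the points $c_j$, and cut the new intervals and rays into cells. For an old end $q$, let $S_{n+1}(q)$ be a subray of $S_n(q)$ whose origin is a marked cell and is farther by at least $1$. For a new end, take such a subray of the corresponding new ray. These data have the required properties.

Set $X=\bigcup_nX_n$. It satisfies (i), and any two ends lie on a line. A given point lies outside all the rays $S_n(q')$ for $n\gg0$, so it is eventually put on a line with any given end. This gives (ii).

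Finally, let $L$ be one of the lines of $X_0$ and let $q$ be an end of the other. Let $e\subset L$ be a bounded open interval disjoint from the rays $S_0(q')$, chosen to be a cell in case (2). After the first step, every point of $e$ lies on a line with end $q$. Hence the lines with end $q$ added later are disjoint from $e$. Those added at the first step meet $e$ in compact sets. Finitely many of them cannot cover $e$, whence (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPoints}~(2) and (3)]
Let $\I=X\times\ker\alpha$, with apartments $L\times\ker\alpha$ for the lines $L$ of $X$. As $W_\alpha\subset W$, this is a construction of type $\A$. By (i), it satisfies (T0) and (T1), and also (MA II) in case (2). Since $\alpha$ does not vanish on chambers, each sector-germ determines an end $q$. The apartments containing this germ are those whose line has the end $q$. So (ii) gives (T2) and (P). By (iii), the conclusion of Proposition~\ref{propCover} fails, and $\I$ is not a masure.
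\end{proof}

\subsection{Sector-germs of opposite signs}

The remaining two subsections prove Theorem~\ref{thmSigns}.

Let $G$ be a split Kac-Moody group over a field $\mathcal K$ with a nontrivial real valuation $\omega$, and let $(\I,\AC)$ be its masure (see \cite{Rou16} or \cite{Heb26}). We use the following facts. The group $G$ permutes the apartments transitively, as well as the positive sector-germs. The positive Borel subgroup stabilizes $+\infty$. A root element $x_\beta(a)$, $a\in\mathcal K^*$, induces isomorphisms between apartments, and its set of fixed points in $\A$ is $\A\cap x_\beta(a).\A=\{\beta+\omega(a)\geq0\}$.

\begin{prop}
Suppose that $W^v$ is infinite. Then $(\I,\AC\setminus\{\A\})$ is a construction which satisfies (MA II), (T3), and (T2) for germs of the same sign. It is not a masure.
\end{prop}

\begin{proof}
Every half-apartment of $\A$ lies in another apartment. As $\Phi$ is infinite, (V4) shows that two sector-germs of $\A$ of the same sign lie in a half-apartment of $\A$. So do a sector-germ and a segment-germ of $\A$. This proves the first assertion. The germs $+\infty$ and $-\infty$ are still sector-germs of the construction, and by convexity no apartment other than $\A$ contains both.
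\end{proof}

\subsection{Sector-germs of the same sign}

\begin{prop}
Suppose that $G$ is of type $A_1^{(1)}$ and that $\omega(\mathcal K^*)=\Z$. There is a set of apartments $\AC'\supset\AC$ such that $(\I,\AC')$ satisfies (T1), (T3), and (T2) for germs of opposite signs, and is not a masure. It also satisfies (T0).
\end{prop}

\begin{proof}
Let $\delta=\alpha_0+\alpha_1$ and let $\varpi$ be a uniformizer. For $n\geq1$, set $\beta_n=\alpha_1+n\delta$, $h_n=x_{\beta_n}(\varpi^{n^2})$ and $g_n=h_1\cdots h_n$. The $h_n$ commute, and each point of $\A$ is fixed by $h_n$ for $n\gg0$. For every $g\in G$, the element $g^{-1}h_ng$ lies in the positive Borel subgroup for $n\gg0$. This follows from property (FPRS), proved in Proposition 4 of \cite{CR09}. (In $\mathrm{SL}_2(\mathcal K[t,t^{-1}])$, it is the congruence $g^{-1}h_ng\equiv1 \bmod t$.) So each positive sector-germ is stabilized by $h_n$ for $n\gg0$.

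Let $\q$ be positive. If $h_n$ fixes $y$ and stabilizes $\q$, then it fixes $S(y,\q)$. Hence $S(y,\q)$ is fixed by $h_n$ for $n\gg0$ when $y\in\A$. Every point of $\I$ lies in a sector of this kind, as one sees in an apartment containing this point and $-\infty$. Therefore the same conclusion holds for every $y\in\I$.

The infinite product $u=\prod_nh_n$ is thus a well defined bijection of $\I$, with inverse $\prod_nh_n^{-1}$. On each closed positive sector, and so on each bounded subset of an apartment, $u^{\pm1}$ agrees with $g_n^{\pm1}$ for $n\gg0$. Set $\AC'=\AC\cup u\AC$. The masures $(\I,\AC)$ and $(\I,u\AC)$ have the same positive sector-germs and the same regular segment-germs. Hence $\AC'$ satisfies (T3), and (T2) for germs of opposite signs.

To check (T1), let $A,B\in\AC$ and $X=A\cap uB$. A compact convex subset $K$ of $uB$ is fixed by the isomorphism $g_nu^{-1}:uB\to g_nB$ for $n\gg0$. By (T1) for $g_nB$ and $A$, the set $X\cap K$ is closed and convex, and is fixed by an isomorphism $\psi_K:uB\to A$. So $X$ is closed and convex in $uB$. Once $K$ is large enough for $X\cap K$ to have the same affine span as $X$, the restriction of $\psi_K$ to this span does not change when $K$ grows. Thus $\psi_K$ fixes $X$, and (T1) holds. If $X$ is a half-space, take for $K$ a neighborhood of one of its boundary points. As $A\cap g_nB$ is enclosed, the boundary of $X$ is a wall. This gives (T0).

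The map $u$ fixes $C^v_f$, so it induces $\phi_{\A,u\A}$, and $\A\cap u\A$ is the set of fixed points of $u$ in $\A$. Let $m\geq1$, and consider a point where $\delta=-2m$ and $\alpha_1=m^2-\eta$. There $\beta_n+n^2=(n-m)^2-\eta$. If $\eta=0$, the point is fixed by $u$. If $0<\eta\leq1$, it is fixed by all the $h_n$ except $h_m$, so it is not fixed by $u$. The boundary of $\A\cap u\A$ thus contains points with $(\delta,\alpha_1)=(-2m,m^2)$ for every $m\geq 1$. A wall is given by a linear equation in $\delta$ and $\alpha_1$, so it contains such points for at most two values of $m$. Hence $\A\cap u\A$ is not enclosed, and $(\I,\AC')$ is not a masure.
\end{proof}

In this example the only defect is an excess of apartments. This is always so.

\begin{prop}
Let $(\I,\AC)$ be any construction which satisfies (T0), (T1), (T3), and (T2) for germs of opposite signs. Then every $A_0\in\AC$ belongs to a subset $\AC_0$ of $\AC$ such that $(\I,\AC_0)$ is a masure.
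\end{prop}

\begin{proof}
Call a sector-germ \textbf{accessible} if a gallery joins it to a sector-germ of $A_0$. Let $\AC_0$ be the set of apartments containing an accessible germ of each sign. All the sector-germs of such an apartment are accessible.

An apartment sharing a half-apartment with an element of $\AC_0$ belongs to $\AC_0$. So for $A\in\AC_0$ and $\q$ accessible, the proof of Proposition~\ref{propCover} only produces apartments of $\AC_0$. Hence $\AC_0$ satisfies (T2) and (T3). It inherits (T0) and (T1). By Theorem~\ref{thmMain}, it remains to see that $\AC_0$ covers $\I$.

Let $x\in\I$, and let $\q$ and $\s$ be a positive and a negative sector-germ of $A_0$. Let $B\in\AC$ contain $x$ and $\s$, let $-C$ be the direction of $\s$ in $B$, and let $v\in C$. By (T3), some $B'\in\AC$ contains $\q$ and $[z,x]$, where $z=x-\eta v$ and $\eta>0$. By (T1), the vector $x-z$ of $B'$ lies in a positive chamber. The corresponding sector-germ $\q'$ of $B'$ is accessible, and $x\in S(z,\q')$.

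Let $B''$ be an apartment containing $\s$ and $\q'$. It belongs to $\AC_0$ and contains $x-tv$ for $t\gg0$. By (T3) and compactness, Lemma~\ref{lemPropagation} applies to the segment $[x-tv,x]$ of $B$. It gives $x\in S(x-tv,\q')\subset B''$.
\end{proof}

\end{document}
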